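\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\area}{\mathrm{area}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Line-of-Sight Pursuit in Straight Walkable Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pursuer and an evader of equal speed take turns moving in a simple polygon with $n$ vertices and geodesic diameter $D$. The evader always knows where the pursuer is, while she has only line-of-sight visibility. Berry et al.\ showed that she wins in monotone and in scallop polygons within $O(n+\area)$ rounds, and asked about three larger families.

We prove that a pursuer who keeps watch during the moves, and not only between them, wins in every \textbf{straight walkable} polygon, and hence in every strictly sweepable polygon. The capture time is $O(n+D\sqrt{n+D})$. For $n=O(D)$ this is $O(D^{3/2})$, and we give a matching lower bound. We also construct a \textbf{sweepable} polygon in which a pursuer who looks only between moves never sees the evader.
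\end{abstract}

\section{Introduction}

A pursuer $\cP$ and an evader $\cE$ play in a closed simple polygon $Q$ whose map they both know. In each round, first $\cE$ and then $\cP$ moves along a segment in $Q$ of length at most one. The evader knows the pursuer's position at all times. She sees him only when the segment joining them lies in $Q$, and she captures him if she sees him at distance at most one. Her strategy must be deterministic. We write $n$ for the number of vertices of $Q$, $d$ for the shortest-path distance in $Q$, and $D$ for the diameter with respect to $d$.

Some polygons are won by the evader \cite{IKK}, so it is natural to ask which families are won by the pursuer. Berry, Beveridge, Butterfield, Isler, Keller, Shine and Wang \cite{B} considered polygons that a moving line can sweep while always meeting $Q$ in a single segment. Such a polygon is \textbf{sweepable}, and it is \textbf{strictly sweepable} if no point is swept twice. They proved that $\cP$ wins in $O(n+\area(Q))$ rounds when the sweep is one translation (a \textbf{monotone} polygon) or one rotation (a \textbf{scallop} polygon). They conjectured that she wins in all strictly sweepable polygons, and they raised the sweepable and the straight walkable polygons as further cases.

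A polygon is \textbf{straight walkable} if two guards can walk from a boundary point $s$ to a boundary point $t$, one along each of the two boundary chains, always seeing each other and never turning back \cite{IK}. Every strictly sweepable polygon is straight walkable, with the guards at the ends of the sweeping segment. So is every spiral polygon.

The visibility rule does not say at which moments $\cP$ looks. We call her \textbf{watchful} if she looks throughout the moves, and a \textbf{snapshot} pursuer if she looks only when a move has ended. Section~\ref{sec:assumptions} makes this precise and compares it with \cite{B}.

\begin{theorem}\label{thm:upper}
A watchful pursuer catches the evader in a straight walkable polygon in $O(n+D\sqrt{n+D})$ rounds.
\end{theorem}

\begin{theorem}\label{thm:lower}
There are straight walkable polygons with $D$ arbitrarily large and $n=\Theta(D)$ in which every pursuer, watchful or not, needs $\Omega(D^{3/2})$ rounds.
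\end{theorem}

\begin{theorem}\label{thm:sweepable}
There is a sweepable polygon in which the evader is never seen by a snapshot pursuer.
\end{theorem}

Theorem~\ref{thm:upper} settles the strictly sweepable and straight walkable cases for a watchful pursuer. Its bound is always $O(n+D^2)$, which is the bound of \cite{B} in terms of the diameter. For monotone and scallop polygons with $n=O(D)$ and area of order $D^2$, it lowers the capture time from $O(D^2)$ to $O(D^{3/2})$. For thin polygons in those two families the area bound remains better. By Theorem~\ref{thm:lower}, the worst capture time over straight walkable polygons with $n=O(D)$ is $\Theta(D^{3/2})$.

As in \cite{B}, our pursuer alternates between a \textbf{Search Mode} and a \textbf{Rook Mode}. While searching, she stands at the point of the guards' segment nearest to $s$. While chasing, she guards a segment and pushes it forward by about $1/\sqrt D$ per round. When the evader hides, she enters a third mode, \textbf{Climb Mode}. A climb may force her to give up ground, and the main work is to show that her forward pushes still total only $O(D)$.

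We prove the three theorems in Sections~\ref{sec:pursuit}, \ref{sec:lower} and~\ref{sec:sweepable}. Section~\ref{sec:conclusion} lists what remains open.

\subsection{Related work}

With full visibility, the lion's strategy \cite{S} wins in every simple polygon \cite{IKK}. In a disk, the time needed to come within unit distance is nearly linear in the radius \cite{AGR}. With line-of-sight visibility, Klein and Suri \cite{KS} bounded the number of pursuers needed, and Noori and Isler \cite{NI} first showed that one pursuer wins in monotone polygons. An earlier preprint version of \cite{B} treats strictly sweepable polygons \cite{IMA}, but the later version leaves that case as a conjecture. Sweepable polygons were introduced by Bose and van Kreveld \cite{BvK}.

Several ingredients below are borrowed. Guarding a shortest path by shadowing the evader goes back to Aigner and Fromme \cite{AF}; see \cite{BKIS} for polygons. Rook's strategy, which spends the capture radius on advancing the guarded segment, is due to Noori and Isler \cite{NI2} and was brought to polygons in \cite{B}. Our search path generalizes those of \cite{B} and resembles the semicircular paths used in polygon exploration \cite{HIKK}. The example for Theorem~\ref{thm:sweepable} combines the familiar three-armed escape \cite{IKK} with the observation of \cite{KS} that an evader can exploit the gaps between observations.

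\subsection{Environmental assumptions}\label{sec:assumptions}

As in \cite{B}, any two vertices of $Q$ are at distance at least one. We need neither general position nor a lower bound on the area. The pursuer may start anywhere, and the evader then chooses his starting point.

A watchful pursuer sees $\cE$ at every instant, during either player's move, at which the segment joining them lies in $Q$. When she sees him moving, she also sees his heading. She may cut her own straight move short in response to what she sees.

This is more than Berry et al.\ need for monotone polygons, where they work with end-of-move positions. Their scallop algorithms, on the other hand, are given the vertex behind which the evader has disappeared, which snapshots need not determine. We do not claim Theorem~\ref{thm:upper} for a snapshot pursuer.

\section{Pursuit in a Straight Walkable Polygon}\label{sec:pursuit}

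We write $[a,b]$ for the shortest path from $a$ to $b$, and we measure angles inside $Q$. A set is \textbf{convex} if it contains the shortest path between any two of its points. The space $(Q,d)$ is CAT(0), which gives the first two of the following standard facts \cite[Chapter II]{BH}.

\begin{itemize}
\item[(G1)] Shortest paths are unique, and locally shortest paths are shortest. The distance to a closed convex set is a convex function along shortest paths. Outside the set, its derivative in a given direction is minus the cosine of the angle to the path towards the nearest point.
\item[(G2)] A point $a$ has a unique nearest point $p$ in a closed convex set $K$, depending continuously on $a$. For $z\in K$, the paths $[p,a]$ and $[p,z]$ make an angle of at least $\pi/2$, and $d(a,z)^2\ge d(a,p)^2+d(p,z)^2$.
\item[(G3)] The points hidden from $\cP$ form finitely many \textbf{pockets}. Each is cut off by a \textbf{window}, which is a segment on a ray from $\cP$ starting at the pocket's \textbf{hiding vertex}. Shortest paths from $\cP$ into the pocket first bend at that vertex. The set of points visible from somewhere on a given segment is convex.
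\end{itemize}

Let the guards be at $l(\tau)$ and $r(\tau)$, for $0\le\tau\le1$, on the chains $L$ and $R$. The \textbf{chord} $S_\tau$ is the segment between them. No two chords cross, since their endpoints do not interleave. Put
\[
G_\tau=\bigcup_{\tau'\le\tau}S_{\tau'},\qquad F_\tau=\bigcup_{\tau'\ge\tau}S_{\tau'}.
\]
These are the two closed sides of $S_\tau$. They are convex, they cover $Q$, and they meet in $S_\tau$. By continuity of the walk, every point of $F_\tau$ is a limit of points of $F_{\tau'}$ as $\tau'\downarrow\tau$.

While each guard stays on one edge, the chords fill a quadrilateral, which we may sweep as two triangles instead. So we assume that $[0,1]$ is divided into $O(n)$ \textbf{cells}. In each cell one guard stands still at a \textbf{pivot}, and the chords fill a possibly degenerate triangle.

\begin{definition}
Let $u$ be a direction at $P$ pointing into $Q$. Let $T^\circ$ be the set of $z\neq P$ such that $[P,z]$ leaves $P$ at an angle less than $\pi/2$ from $u$. Its closure $T=T(P,u)$ is the \textbf{territory} with \textbf{normal} $u$. It is a convex subpolygon, cut off by a segment $B=T\setminus T^\circ$ through $P$ perpendicular to $u$, called its \textbf{frontier}. When $T$ is replaced by $T'\subset T$, the \textbf{gain} is $d(B,T')$.
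\end{definition}

We use coordinates in which $\cP$ is at the origin and her normal points up. The horizontal coordinate of $z$ is $x(z)$, and the vertical one is its \textbf{height}.

\begin{lemma}\label{lem:nest}
Let $T=T(P,u)$ have frontier $B$. Let $P'\in T$, let $u'$ point into $T$ at $P'$, and put $T'=T(P',u')$. Then $T'\subset T$ in each of the following cases.
\begin{enumerate}
\item[(a)] $P$ sees $P'$, the point $P'$ has height $h>0$, and $u'=u$. The gain is at least $h$.
\item[(b)] Every shortest path from $P'$ to a point of $B$ makes an angle of at least $\pi/2$ with $u'$.
\item[(c)] $P'\notin B$ lies on the shortest path from $B$ to some $y\in T$, and $u'$ points along this path towards $y$. The gain is at least $d(B,P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that $B$ misses the connected set $T'^\circ$. In (b) this is the hypothesis. In (a), $B$ misses the new frontier and contains $P\notin T'$, so it misses $T'$. A path from $B$ to $T'$ must then meet the new frontier, which has height $h$. In (c), the convex function $d(B,\cdot)$ has nonnegative derivative at $P'$ in every direction within $\pi/2$ of $u'$. So it is at least $d(B,P')$ on $T'$.
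\end{proof}

\subsection{Overview}

\begin{definition}
The pursuer is in \textbf{rook position} if she sees $\cE$ straight above her, or knows a pocket containing him whose window lies straight above her.

She is in \textbf{trailing position} if she knows his position or his pocket, and she sees a point $z$ straight above her with the following properties. The segment from $z$ to $\cE$ lies in $Q$, both its ends have height greater than $1/2$, and the \textbf{lag} $|x(\cE)|$ is positive and at most $1/100$.
\end{definition}

In both positions $\cE$ lies in her territory. If she enters rook position while he is moving, we treat the rest of his move as a new move.

She first walks to $s$, which takes $O(n+D)$ rounds. She then plays as follows.

\begin{enumerate}
\item Search until $\cE$ is on her chord. Take the direction towards him as the normal. This starts a \textbf{phase}.
\item Follow rook's strategy until she steps onto the hiding vertex of his pocket.
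\item Climb. The climb returns her to step 2 in the same phase, or \textbf{completes} the phase. In the latter case she resumes step 1, or starts a new phase at once in step 2.
\end{enumerate}

Every phase starts on a chord, with a normal that points along the chord and makes an angle of at least $\pi/2$ with the path to $s$. Within a phase the territories are nested. Hence $s\notin T^\circ$ at all times.

\subsection{Search Strategy}

Let $p(\tau)\in S_\tau$ be the point of $F_\tau$ nearest to $s$, and put $\rho(\tau)=d(s,p(\tau))$. By (G2),
\begin{equation}\label{eq:pyth}
d(p(\tau),p(\tau'))^2\le\rho(\tau')^2-\rho(\tau)^2\qquad(\tau\le\tau').
\end{equation}
Since $\rho$ is continuous, so is the \textbf{search path} $p$.

In Search Mode, $\cP$ is at $p(\tau)$ and $\cE\in F_\tau\setminus S_\tau$. If he touches $S_\tau$ during his move, she sees him and starts a phase. (If he touches her own position, he is captured.) Otherwise she steps to $p(\tau')$, where $\tau'>\tau$ is the first time at which the cell ends, or the step has length one, or $\cE\in S_{\tau'}$. She can do this because she sees the whole triangle of the cell. In the last case she starts a phase. The required angle condition holds by (G2). Since $F_1=S_1$, the search always leads to a phase or to capture.

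\begin{lemma}\label{lem:length}
The search path has length $\Lambda=O(D\sqrt n)$.
\end{lemma}

\begin{proof}
Take $\tau<\tau'$ in a cell with pivot $o$, and write $p,p',\rho,\rho'$ for the corresponding values. We claim that
\[
|pp'|\le|po|-|p'o|+\rho'-\rho.
\]
If $p'\in S_\tau$, then $p'=o$ or the cell is degenerate. Either way $p'$ lies between $p$ and $o$, and the claim holds.

Otherwise let $m\in S_\tau$ be the first point of $[s,p']$ in $F_\tau$. By (G2), the triangle $mp'o$ has an angle of at least $\pi/2$ at $p'$. So $|mo|\ge|p'o|$, and the angle at $m$ is acute. Therefore $d(s,\cdot)$ increases along $S_\tau$ from $m$ towards $o$, and by convexity $m$ lies between $p$ and $o$. Also $|mp'|=\rho'-d(s,m)\le\rho'-\rho$. The claim follows from $|pp'|\le|pm|+|mp'|$.

Thus the length of the path within a cell is at most the distance between its ends plus the increase in $\rho$. By \eqref{eq:pyth}, the squares of these $O(n)$ distances sum to at most $D^2$. Now apply the Cauchy--Schwarz inequality.
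\end{proof}

\subsection{Rook's Strategy}

Put $\sigma=1/(20\sqrt D)\le1/20$. Suppose that $\cP$ was in rook or trailing position, with territory $T$ and frontier $B$, and that $\cE$ has just moved. Her \textbf{target} $y$ is $\cE$ if she sees him, and otherwise the hiding vertex of his pocket. She knows $y$, because either he stayed in one pocket or she saw him vanish. For $z\in T$, let $f(z)$ be the point of $B$ nearest to $z$. She applies the first rule that fits.

\begin{description}
\item[Capture.] If some point of his move is visible to her and within unit distance, she steps there. This captures him.
\item[Advance.] Suppose that she was in rook position. Or suppose that she was trailing and saw him at the start of his move, heading away from her vertical with horizontal component greater than $0.9$.
\begin{enumerate}
\item[(a)] If $y$ has height at most $\sigma$, she steps to $y$ and enters Climb Mode.
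\end{enumerate}
Otherwise let $A$ be the point at height $\sigma$ on $[f(y),y]$.
\begin{enumerate}
\item[(b)] If $|\cP A|\le1$, she steps to $A$ and takes the direction of $[A,y]$ as her normal.
\item[(c)] If $|\cP A|>1$, she steps one unit towards $A$ and keeps her normal.
\end{enumerate}
\item[Realign.] She walks along $B$ to $f(\cE)$ and takes the direction of the shortest path to $\cE$ as her normal.
\end{description}

We use the following observation. Suppose that a window is vertical or leans to the right, that its pocket lies on its right, and that its hiding vertex is $y$. A shortest path into this pocket from the part of $T$ cut off on the right of $[\cP,y]$ must meet both $[\cP,y]$ and the window. These are collinear, so
\begin{equation}\label{eq:through}
\text{every such path passes through }y.
\end{equation}

\begin{lemma}\label{lem:advance}
An advance is a legal move. Step (a) ends at a vertex, and its length is at most three times the height of that vertex. Step (b) ends in rook position and step (c) in trailing position, each with gain at least $\sigma/2$.
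\end{lemma}

\begin{proof}
If she did not see him move, he is in his old pocket and $y$ is straight above her. Reflect so that the pocket is on the right.

Otherwise let $z$ and $w$ be the first and last points at which she saw him, and reflect so that $x(w)\ge0$. Both points are at distance greater than one from her, since the capture rule did not apply. We show that $w$ has height greater than $1/2$.
\begin{itemize}
\item From rook position, $z$ is straight above her. Then $|w-z|\le1<|w|$ shows that the height of $w$ exceeds $|z|/2>1/2$.
\item From trailing position, $z$ is his starting point and has height greater than $0.99$. His heading changes his height by less than $0.44$.
\end{itemize}
In both cases he stays in $T$, $x(w)\le1.01$, and $y\in[\cP,w]$. If he is hidden, his pocket is on the right of its window, because he moves clockwise about her. The statement about (a) follows.

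Now let $y$ have height greater than $\sigma$. The path $[f(y),y]$ starts vertically or leaning right, and it turns only to the right. Together with $B$ and $[\cP,y]$ it bounds a region $\Delta$, all of which is visible from $\cP$. So steps (b) and (c) are legal. By \eqref{eq:through}, the shortest path from any point of $\Delta$ to $\cE$ passes through $y$, so she still knows his position or pocket. Step (b) therefore ends in rook position, with gain at least $\sigma$ by Lemma~\ref{lem:nest}(c).

In step (c) we have $0.99<x(A)\le x(w)\le1.01$. Her new position $P'$ has height between $\sigma/2$ and $\sigma$, and $x(P')\ge1-\sigma^2$. The gain follows from Lemma~\ref{lem:nest}(a). The vertical ray from $P'$ passes through $\Delta$ and then through the triangle $\cP zw$, and meets his path between $z$ and $w$. From $z$ onwards that path has height greater than $0.55$: we saw this for a trailing start, and from rook position it follows from $x(w)>0.99$. So its height above $P'$ exceeds $1/2$.

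The new lag is at most the old lag plus $\sigma^2$, where rook position counts as lag zero. Consecutive steps of type (c) each carry her more than $1/2$ in the same horizontal direction, so there are at most $2D$ in a row. The lag thus stays below $2D\sigma^2<1/100$.
\end{proof}

\begin{lemma}\label{lem:realign}
The pursuer can realign in one move. She ends in rook position, with a territory contained in the old one.
\end{lemma}

\begin{proof}
She was trailing, say with $\cE$ on her right. Had he reached $B$, he would have done so within $0.01+\sqrt3/2<1$ of her, and the capture rule would apply. So he is in $T^\circ$.

At points of $T$ that see $B$ vertically we have $x(f(z))=x(z)$, and elsewhere $f$ is locally constant. So along a segment, $x\circ f$ changes by an amount between zero and the change in $x$. Before his move, $x(f(\cE))$ was therefore in $[0,0.01]$. After it, $x(f(\cE))\in[-1,0.91]$, unless he headed right with horizontal component greater than $0.9$.

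In that remaining case he started in a pocket, since she is not advancing. Its window is within angle $1/50$ of the vertical, and he moved away from the line of this window. So he is still in the pocket, on which $f$ is constant by \eqref{eq:through}. In every case $f(\cE)$ is within reach.

By (G1), $f(\cE)$ lies on the side of her towards which her shortest path to $\cE$ leans. It is therefore enough that she knows the initial direction of this path throughout her walk. If she did not see him move, this follows from \eqref{eq:through}. If she did, he is on a known segment that starts at the point where she last saw him. By (G3), the points of this segment that she has seen during her walk form an initial subsegment. Either she has seen him, or he is in the rest of the segment. That part is connected and hidden from her, so it lies in a single known pocket.

She ends in rook position, and Lemma~\ref{lem:nest}(b) applies by (G2).
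\end{proof}

\subsection{Climbing Strategy}

Suppose that step (a) has taken $\cP$ from $P_0$ to the hiding vertex $v$ of a pocket $U$ containing $\cE$, with $U$ on the right. Let $W$ be the closure of the set of points whose shortest path from $v$ starts clockwise from the vertical, on the side of $U$. It is a convex subpolygon containing $U$. It is cut off by a vertical segment $\ell$ rising from $v$, which we call the \textbf{ladder}.

During the climb, the territory is $T_1=T(v,\mathrm{up})\cup W$. Its frontier $B_1$ is a horizontal segment running left from $v$. As in Lemma~\ref{lem:nest}(a), $T_1$ lies in the previous territory, and the gain is at least the height of $v$. In particular $s,P_0\notin T_1$. Every path from $s$ to $W$ meets $B_1$, and $B_1$ makes an angle of at least $\pi/2$ with $W$ at $v$. So $v$ is the point of $W$ nearest to $s$.

Take a chord through $P_0$. It is visible from $P_0$, so $U$ lies strictly on one side of it. Suppose first that this is the forward side, and let $\tau_0$ be the first time from then on at which the chord contains $v$. At the intermediate times, $G_\tau$ contains $P_0$ but not $v$, so by convexity it misses $U$. Hence $U\subset F_{\tau_0}$. For $\tau\ge\tau_0$ put
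\[
K_\tau=W\cap F_\tau,
\]
and let $q(\tau)$ be the point of $K_\tau$ nearest to $s$. Then $q(\tau_0)=v$. As long as $q(\tau)\in\ell$, it is the lowest point of $\ell\cap F_\tau$, so it lies on $S_\tau$ and moves upwards. Let $\tau^*$ be the infimum of the times at which $q(\tau)\notin\ell$, if there are any.

In Climb Mode, $\cP$ is at $q(\tau)\in\ell$ and $\cE\in K_\tau\setminus(\ell\cup S_\tau)$. On her turn she increases $\tau$ and follows $q(\tau)$ up the ladder. She stops when she has walked one unit, or sees $\cE$ on $S_\tau$, or reaches $\tau^*$. The climb ends as soon as $\cE$ is on $\ell\cup S_\tau$, during either player's move, or when $\tau=\tau^*$.

If $U$ lies on the backward side of the chord through $P_0$, she does the same with $G_\tau$ in place of $F_\tau$ and with $\tau$ decreasing.

\begin{lemma}\label{lem:climb}
A climb ends in capture or in one of the following situations.
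\begin{enumerate}
\item[(i)] $\cP$ is in rook position, with a normal $u$ pointing into the closed upper right quadrant, and $T(\cP,u)\subset T_1$.
\item[(ii)] $\cP$ is in rook position, with a normal that points along $S_\tau$ and makes an angle of at least $\pi/2$ with the path to $s$.
\item[(iii)] $\cP=p(\tau)$ and $\cE\in F_\tau\setminus S_\tau$.
\end{enumerate}
In (ii) and (iii) we have $F_\tau\subset T_1$ and $v\in G_\tau$.
\end{lemma}

Outcome (i) continues the phase. Outcome (ii) starts a new phase, and outcome (iii) resumes the search.

\begin{proof}
We use the notation of the forward case. We first check that $q$ is continuous as long as $K_\tau\not\subset\ell$, which holds while the climb lasts. By (G2) it suffices that $d(s,K_\tau)$ be continuous. Continuity from the left follows from compactness. For continuity from the right, consider the path from $q(\tau)$ to a point of $K_\tau\setminus\ell$. It leaves $\ell$ at once, so $q(\tau)$ is a limit of points of $F_\tau\cap(W\setminus\ell)$. The set $W\setminus\ell$ is open in $Q$, so these points are limits of points of $K_{\tau'}$ as $\tau'\downarrow\tau$.

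The evader cannot leave $K_\tau$ without touching $\ell\cup S_\tau$, all of which $\cP$ sees. Since $F_1=S_1$, the climb must end.

Next we show the following.
\begin{quote}
$(*)$ Suppose that $S_\tau$ lies in $W\setminus\ell$, or runs downwards into $W$ from a point of $\ell$. Then we are in the forward case, and $F_\tau\subset T_1$.
\end{quote}
In both situations $S_\tau$ lies in $T_1$ and meets $B_1$ at most in $v$. Indeed, in the second situation one half of the chord stays in $W$ and the other half rises. So the connected set $(Q\setminus T_1)\cup(B_1\setminus\{v\})$ misses $S_\tau$. It contains $P_0$, so it lies on the side of $S_\tau$ already swept. The other side lies in $T_1$, and it must be $F_\tau$ because $s\notin T_1$. This proves $(*)$.

Suppose that the climb ends with $\cE$ at a point $z\in K_\tau$ of $\ell\cup S_\tau$. If $z=\cP$, he is captured. Otherwise she takes the direction $u$ towards $z$ as her normal. Shortest paths from her to $B_1$ start in the closed lower left quadrant. So if $u$ is in the closed upper right quadrant, the argument of Lemma~\ref{lem:nest}(b) gives (i). Otherwise $u$ points downwards along $S_\tau$, and (G2) and $(*)$ give (ii).

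Finally, suppose that the climb ends at $\tau^*$. There are times $\tau\downarrow\tau^*$ with $q(\tau)\in W\setminus\ell$. Such a point minimizes $d(s,\cdot)$ locally on the unswept side, and hence globally. This is impossible in the backward case, where the minimizer is $s$. In the forward case it gives $q(\tau)=p(\tau)$, and so $q(\tau^*)=p(\tau^*)$.

If such a chord $S_\tau$ meets $\ell$ at $P'$, then the distance to $s$ decreases along it from $P'$ into $W$. The path from $P'$ to $s$ starts in the closed lower left quadrant or at $v$, and $v$ is the point of $W$ nearest to $s$. So $P'\ne v$ and the chord runs downwards into $W$. Whether or not the chord meets $\ell$, $(*)$ gives $F_\tau\subset T_1$. Letting $\tau\downarrow\tau^*$ gives (iii).
\end{proof}

\subsection{Catching the Evader}

Consider the game up to any round before capture. Suppose that phase $i$ starts at $P_i\in S_{\tau_i}$ with normal $u_i$. Write $S_i,F_i,G_i,p_i,\rho_i$ for the objects at time $\tau_i$. By the angle condition and (G1), $p_i$ equals $P_i$ or lies behind it on the chord, so the first territory lies in $H_i=T(p_i,u_i)$.

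Let $\delta_i$ be the distance from the frontier of $H_i$ to the last territory of the phase. A path realizing this distance meets all the intermediate frontiers. Hence $\delta_i$ is at least $|p_iP_i|$ plus the sum of the gains in the phase.

If the phase is completed, at time $\tau_i'$ say, then $\delta_i>0$ and $F_{\tau_i'}$ lies in its last territory. So $p_i\notin F_{\tau'_i}$, and $\tau_i<\tau_i'\le\tau_{i+1}$.

\begin{lemma}\label{lem:gains}
$\sum_i\delta_i\le7D$.
\end{lemma}

\begin{proof}
Call a completed phase \emph{left} or \emph{right} according as $u_i$ points towards $l(\tau_i)$ or $r(\tau_i)$. Consider a left phase. Since $t\in H_i^\circ$ and $r(\tau_i)\notin H_i^\circ$, the part of the frontier of $H_i$ lying in $F_i$ is a segment $B_i^+=[p_i,b_i]$ with $b_i\in R$. The path $[s,p_i]$ followed by $B_i^+$ is a shortest path, because each part makes an angle of at least $\pi/2$ with $u_i$, on opposite sides. Put $\Phi_i=d(t,B_i^+)$. We claim that if $j$ is the next left phase, then
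\begin{equation}\label{eq:potential}
\delta_i\le(\Phi_i-\Phi_j)+(\rho_j-\rho_i).
\end{equation}

Let $z\in B_i^+$ be nearest to $t$, and let $m\in S_j$ be the first point of $[z,t]$ in $F_j$. Every point of $F_j$ is at distance at least $\delta_i$ from $B_i^+$.

Suppose that $m\in[p_j,r(\tau_j)]$. Then $m\notin H_j^\circ$, so the path $[m,t]\subset F_j$ meets $B_j^+$. Hence $\Phi_i\ge\delta_i+\Phi_j$, which gives \eqref{eq:potential}.

Otherwise the points $s,m,p_j,b_i$ occur in this order around $G_j$, so $[s,p_j]$ meets $[m,z]\cup[z,b_i]$. If it meets $[z,b_i]$, then it contains $z$, by uniqueness of shortest paths. So in any case some $z'\in[z,t]$ lies on $[s,p_j]$. By (G2), $d(z',t)\ge d(p_j,t)\ge\Phi_j$, and therefore $d(z,z')\le\Phi_i-\Phi_j$. Since $z'\in F_i$, we also have $d(z',p_j)\le\rho_j-\rho_i$. Now $\delta_i\le d(z,p_j)$ gives \eqref{eq:potential}.

Summing \eqref{eq:potential}, and allowing $D$ for the last left phase, the left phases contribute at most $3D$. So do the right phases. An unfinished phase contributes at most $D$.
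\end{proof}

\begin{lemma}\label{lem:ladders}
Let $Z_i$ be the last position of $\cP$ in phase $i$. The total length of the climbs in this phase is at most $5\,d(P_i,Z_i)$ plus the distance she travels in Rook Mode during the phase.
\end{lemma}

\begin{proof}
Let $\gamma=[P_i,Z_i]$. Let $c$ be the first point of $\gamma$ in the current territory, and put $\kappa=d(\cP,c)$. The point $c$ lies on the current frontier and only moves forward along $\gamma$. Initially $\kappa=0$. For a rook move or a whole climb, let $g$ be the distance that $c$ moves, and let $\kappa'$ be the new value of $\kappa$.

For a rook move of length $a$, the triangle inequality gives $0\le\kappa'-\kappa+g+a$.

Consider a climb of length $h$ with outcome (i) and new normal $(\cos\alpha,\sin\alpha)$, where $0\le\alpha\le\pi/2$. The old point $c$ is at distance $\kappa\cos\alpha+h\sin\alpha$ from the line of the new frontier. So $g\ge\min(\kappa,h)$. If $g\ge\kappa$ we use $h\le\kappa+g+\kappa'$, and if $g\ge h$ we use $\kappa\le h+g+\kappa'$. In both cases
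\[
h\le\kappa'-\kappa+3g.
\]

If the phase ends during or with a further climb, then both its length and the value of $\kappa$ at its start are at most $d(c,Z_i)\le|\gamma|$, since $B_1$ is perpendicular to $\ell$. Otherwise the final value of $\kappa$ is $d(c,Z_i)\le|\gamma|$. Adding the inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $M=D^{3/2}+D\sqrt n$. By Lemmas~\ref{lem:advance} and~\ref{lem:gains}, there are at most $14D/\sigma=O(D^{3/2})$ steps of types (b) and (c). Each realignment follows a step of type (c). The steps of type (a) have total length at most $21D$. So the distance travelled in Rook Mode is $O(D^{3/2})$.

A completed phase ends at $p(\tau_i')$ or at $P_{i+1}$, so
\[
d(P_i,Z_i)\le\delta_i+d(p_i,p(\tau_i'))+\delta_{i+1},
\]
where the last term is omitted if there is no next phase. By Lemmas~\ref{lem:length}, \ref{lem:gains} and~\ref{lem:ladders}, the climbs have total length $O(M)$.

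Two climbs in one phase start at different vertices, because a vertex on a frontier never returns to $T^\circ$ in that phase. So $\cP$ travels at least one unit between their starts. Consequently, only $O(M)$ phases contain a second climb or a step of type (b) or (c).

Every other completed phase consists of one step of type (a), to a vertex $v$, and one climb. Its ladder is parallel to $S_i$. There are two possibilities.
\begin{itemize}
\item If $v\notin S_i$, the ladder misses $S_i$ and contains $Z_i\in F_i$. So $v\notin G_i$, while $v\in G_{\tau_i'}$.
\item If $v\in S_i$, then $v$ is interior to this chord, because $\cE$ was seen on it at height greater than one. The points of $S_i$ just below $v$ are not in $T_1$. So no chord from time $\tau'_i$ on has $v$ in its interior: it would cross $S_i$ or contain those points.
\end{itemize}
Each possibility occurs at most once for each vertex. Thus there are $O(n+M)$ phases, and $O(n+M)$ climbs and steps of type (a).

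A climb takes at most one round more than its length. Each search step has length one, or finishes a cell, or starts a phase. Different searches cover disjoint intervals of $\tau$, so there are $O(\Lambda+n+M)$ search steps. The number of rounds before capture is therefore $O(n+M)=O(n+D\sqrt{n+D})$.
\end{proof}

\section{Evasion in a Straight Walkable Polygon}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. Each end of our polygon is a gallery that $\cP$ must search along a zigzag. If she cuts the zigzag short, $\cE$ slips past her with a small lead. A chain of rooms then enlarges his lead until he can hide in the other gallery.

\subsection{The Polygon}

The polygon is built around a polygonal path, the \textbf{trunk}, whose legs have integer lengths. Both are symmetric about a vertical line, so we describe the right half.

At each corner of the trunk, draw a \textbf{door} of length $2$ along the outer angle bisector. We write $O'$ for the outer end of the door at $O$. Except in the rooms, consecutive doors are joined by the convex quadrilateral that they span. The trunk is then a shortest path. A \textbf{baffle} consists of three legs of length $10$, going down, right and up. No line of sight passes through both ends of a baffle.

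Fix a large integer $\lambda_1$ and put $\lambda_{k+1}=\lfloor(1+\epsilon/2)\lambda_k\rfloor$, where $\epsilon<0.1$ is an absolute constant found below. The trunk starts with a horizontal leg of length $10$. For $k=1,\dots,K$, it continues with a baffle, room $k$, another baffle, and a horizontal leg of length $\lambda_k$. A last baffle leads to the gallery.

\emph{Rooms.} Write $\lambda=\lambda_k$, and use coordinates with $C=(0,0)$ and $X=(\lambda,0)$. The entrance is the point $O$ to the left of $C$, at distance $\lambda$ from it and at height $-0.1\lambda$. The trunk runs through $O,C,X$. Put $h=O+(0,0.2\lambda)$ and $Y=(0.8\lambda,0)$, and let $g$ be the point of $[h,Y]$ at distance $2$ from $h$. The room is the polygon $O\,C\,X\,X'\,h\,g\,O'$. Only points on or above the line $hY$ can see $h$.

\emph{Gallery.} Write $\lambda=\lambda_{K+1}$ and $w=\lfloor\sqrt\lambda\rfloor$, and put the entrance at $O=(0,0)$. Let $N$ be a constant that is large compared with $\lambda_1$, and let $K$ be large. For $1\le i\le m=\lfloor\lambda/(2N)\rfloor$, put
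\[
x_i=\lambda/2+iN,\qquad h_i=(x_i,(-1)^iw).
\]
Let $g_i$ be the point at distance $2$ from $h_i$ in the direction of $(x_i+N/2,-(-1)^iw)$. The walls are $O,g_1,h_1,g_3,h_3,\dots$ and $O',g_2,h_2,g_4,h_4,\dots$, and both end at $(2\lambda,0)$. Only points on or to the right of the line $h_ig_i$ can see $h_i$. The entrance sees every $g_i$, so $d(O,h_i)\le x_i+O(1)$.

The polygon is straight walkable. In a room, the upper guard walks to $g$, the lower guard to $Y$, the upper guard to $h$, the lower guard to $X$, and the upper guard to $X'$. In the gallery, the chords along the lines $h_ig_i$ are disjoint and cut it into convex pieces. Vertices are at least one unit apart, and both $n$ and $D$ are $\Theta(\lambda_{K+1})$.

\subsection{Escaping the Pursuer}

The evader has \textbf{lead} $a$ at an entrance if he stands there at the end of a round, and $\cP$ is at least $a$ behind him. Running along the trunk at full speed never reduces a lead, because the legs have integer lengths. He \textbf{reverses} the game if he reaches the first room of the opposite half with lead $1.1\lambda_1$.

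\begin{lemma}\label{lem:room}
With lead $1.1\lambda_k$ at the entrance of room $k$, the evader can either reverse the game or reach the next entrance with lead $1.1\lambda_{k+1}$.
\end{lemma}

\begin{proof}
He simulates her play against an evader who walks to $h$ and stays there. That walk ends before she reaches the baffle, so it is unseen. Say that she \emph{overshoots} if she passes the entrance and gets to distance $1.5\lambda$ from $O$ no later than she first sees $h$.

If she overshoots, he hides at $h$, and as soon as she has done so he runs back along the trunk. His lead is $1.3\lambda-O(1)\ge1.1\lambda_1$, so he reverses the game.

Otherwise he runs forward along the trunk. She behaves as in the simulation until she sees either $h$ or him. Until then she is behind the entrance or within $1.5\lambda$ of $O$. If she sees neither before he reaches the next entrance, his lead there exceeds $1.5\lambda$, which is enough.

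So suppose that she first sees one of them from a point $Z$.
\begin{itemize}
\item If she sees $h$, then $Z$ is on or above the line $hY$, and $d(O,Z)\le1.5\lambda$.
\item If she sees him, his lead puts him beyond $C$, and she cannot see the trunk beyond $X$. So he is on $[C,X]$. Hence $Z$ has nonnegative height, and $d(O,Z)\le0.9\lambda+O(1)$.
\end{itemize}
After scaling by $1/\lambda$, both sets of points stay a positive distance from the trunk, which is the unique shortest path from $O$ to $X$. By compactness, there is an absolute $\epsilon>0$ with $d(O,Z)+d(Z,X)\ge(2+\epsilon)\lambda$ for all large $\lambda$. His lead at the next entrance is then at least $(1.1+\epsilon)\lambda-O(1)\ge1.1\lambda_{k+1}$.
\end{proof}

\begin{lemma}\label{lem:gallery}
Suppose that $\cP$ is outside the gallery and that $\cE$ can get to any $h_i$ unseen. Then he can either reverse the game or survive for $\Omega(\lambda_{K+1}^{3/2})$ rounds.
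\end{lemma}

\begin{proof}
Against an evader hiding at $h_i$, she follows a route independent of $i$ until she sees $h_i$. Suppose that, for some $i$, she reaches $x=x_i+N/10$ no later than she first sees $h_i$. He hides there and then runs back, with lead $N/10-O(1)\ge1.1\lambda_1$.

Otherwise he hides at $h_m$. Before seeing him she must see each of $h_1,\dots,h_{m-1}$, in this order, from a point with $x_i\le x<x_i+N/10$. Such a point has height within $0.4w$ of that of $h_i$. So she travels at least $w$ between consecutive sightings, and needs $(m-2)w=\Omega(\lambda_{K+1}^{3/2})$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The evader starts in a gallery that does not contain $\cP$, and follows Lemma~\ref{lem:gallery}. After each reversal he applies Lemma~\ref{lem:room} room by room. If he reaches a gallery with lead $1.1\lambda_{K+1}$, he can get to any $h_i$ before she reaches its baffle, so Lemma~\ref{lem:gallery} applies again. Either he reverses the game forever, or he survives for $\Omega(D^{3/2})$ rounds in a gallery.
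\end{proof}

\section{Evasion in a Sweepable Polygon}\label{sec:sweepable}

We now prove Theorem~\ref{thm:sweepable}. The polygon has three arms, each ending in a chamber behind a narrow neck. Every point of a chamber is visible from far away, but only a small part of it is visible at once.

\subsection{The Polygon}

Put $H=1000$, and let $\epsilon>0$ be very small. The \textbf{hall} has floor $y=0$, for $0\le x\le4H$. Its ceiling has heights $2,3,4,5$ on four consecutive sections. These are separated by three \textbf{arms}, with vertical axes $x=H,2H,3H$ and neck heights $\eta=3H,4H,3H$.

In each arm we use the stretched coordinate $\xi$, which is the signed distance from the axis divided by $\epsilon$. The \textbf{neck} is the segment from $(\xi,y)=(-1,\eta)$ to $(1,\eta+1)$. From its ends, two walls descend to the ceiling, spreading outwards with $|d\xi/dy|=3$. Two more walls rise to heights $\eta+102$ and $\eta+103$, spreading outwards with $|d\xi/dy|=1/2$. One more edge closes the convex \textbf{chamber} above the neck. All vertices are more than one unit apart. The arguments below tolerate small perturbations, so the vertices can also be put in general position.

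To sweep the polygon we use lines with $|d\xi/dy|\le1$. The part of $Q$ below the necks lies under a graph with $|dy/d\xi|\le1/2$, so each such line meets it in one segment. At each arm we proceed as follows.
\begin{enumerate}
\item Translate a line with $d\xi/dy=-1$ to the right until it reaches the midpoint of the neck.
\item Rotate it about this point until $d\xi/dy=1$.
\item Translate it to the right, and restore its tilt halfway to the next arm.
\end{enumerate}
Each of these lines either misses the chambers or enters one through its neck. So it meets $Q$ in one segment. The line starts to the left of $Q$ and ends to its right, so $Q$ is sweepable.

\subsection{Escaping the Pursuer}

Say that $\cP$ is \textbf{deep} in an arm if she is in it above height $\eta-100$. Say that she is \textbf{near} an arm if she is within horizontal distance one of its axis. For small $\epsilon$, a segment in $Q$ that meets an arm above height $6$ stays within $1/10$ of its axis.

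In each chamber, let $J$ be the segment $|\xi|\le40$, $y=\eta+100$. Its true length is less than one. A line of sight from $J$ through the neck has $|\xi|\le2$ at height $\eta$. So a pursuer who is not deep in this arm sees a part of $J$ of $\xi$-length at most $8$. On $J$, the evader can therefore always step to a point hidden from both her current position and her next one.

\begin{proof}[Proof of Theorem~\ref{thm:sweepable}]
As long as she sees nothing, her positions form a fixed sequence, which he knows. We regard her as having waited at her starting point before the game began. List the arms in which she is deep as $A_1,A_2,\dots$, merging consecutive repetitions. Choose a time $t_j$ at which she is deep during the $j$th entry of the list.

The evader begins in an arm other than $A_1$. If he is in $A_{j+1}$ as $t_j$ approaches, he transfers to the arm that is neither $A_j$ nor $A_{j+1}$. In this way she is never deep in his arm.

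Consider a transfer from arm $B$ to arm $C$ while she is deep in arm $A$, and shift time so that $t_j=0$. Write $d_{AB}$ for the distance between the axes of $A$ and $B$, and similarly for the other pairs. She is in $A$ above height $6$ throughout $[-2H,2H]$. She is not near $B$ within $\eta_A+d_{AB}-110$ rounds of time $0$, and likewise for $C$.

He leaves height $10$ on the axis of $B$ at time
\[
\alpha=\eta_B-\eta_A-d_{AB}+210.
\]
He descends to height $1$, crosses the hall, and is at height $10$ on the axis of $C$ by time $\beta=\alpha+d_{BC}+20$. If he must pass the axis of $A$, he does so in one unit step centered on it. In all cases $[\alpha,\beta]\subset[-2H,2H]$, so he is not seen.

Any earlier time at which she is near $B$ is at most $\alpha-\eta_B-100$. Any later time at which she is near $C$ is at least $\beta+\eta_C+100$, because
\[
2\eta_A+d_{AB}+d_{AC}-\eta_B-\eta_C-d_{BC}\ge H>440.
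\]
So if she comes near his arm between two transfers, he has time to reach $J$ before she first does so, and to come back down after she last does so. On $J$ he stays hidden as described above. If she does not come near his arm, he waits at height $10$. He is never seen.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A watchful line-of-sight pursuer wins in every straight walkable polygon, and when $n=O(D)$ our strategy has the optimal order $D^{3/2}$ of capture time. Three questions remain open.

First, our bounds do not meet when $n$ is much larger than $D$. The term $D\sqrt n$ comes only from the length of the search path. A pursuer who follows that path approximately might achieve $O(n+D^{3/2})$. Our lower bound also leaves open the best capture time in monotone polygons.

Second, we do not know whether a snapshot pursuer wins in every straight walkable polygon. The difficulty is that a single step can take the evader into either of two pockets, on opposite sides of her chord.

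Third, Theorem~\ref{thm:sweepable} answers the question about sweepable polygons only for snapshots. A watchful pursuer would see the evader cross her line of sight in that example. Whether she wins in every sweepable polygon is open.

\end{document}
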